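# Peak Transmission in a Kronig–Penney Chain of Active Potentials: Limit Laws and the Cut-Off by Disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the largest transmission $T_{\max}$, taken over all sample lengths, of an amplifying Kronig–Penney chain with small gain $\eta$ and small disorder $W$. In the periodic chain at a typical energy, $T_{\max}$ is of order $\eta^{-3}$ rather than $\eta^{-2}$, and we find its limit law. In the disordered chain, one explicit formula gives its distribution for all $W\ge\eta^{a}$, where $a<3/2$ is arbitrary. Disorder does not stop the divergence when the localization and amplification lengths are comparable. There $T_{\max}=\eta^{-X}$, and the exponent $X$ stays random, with limit law $\mathbb P(X\le x)=x^\theta$. The peak remains bounded in probability if and only if $\eta\ll W^2/\ln\ln(1/W)$. The results are proved for the lattice model, without a random-phase assumption.

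## Introduction

A chain can be made non-Hermitian through its hopping [1] or through its local potential, which then describes absorption or gain. We consider uniform gain. At a fixed length, the weakly disordered amplifying chain is well understood. Pradhan and Kumar [2] found the distribution of its reflection. Zhang [3] and Paasschens, Misirpashaev and Beenakker [4] showed that the transmission $T$ of a long sample decays at the sum of the localization and gain rates. Freilikher, Pustilnik and Yurkevich [5] found that the density of $T$ has a $T^{-2}$ tail. More recently, Fyodorov [6] obtained the density of resonances of a finite sample from the mean logarithm of its reflection.

Less is known about the peak of $T$ as a function of the length. Sen [7] found such a peak in the periodic tight-binding chain. For the Kronig–Penney chain, Zekri, Bahlouli and Sen [8] gave its height as $1/\gamma^2$, where $\gamma$ is the amplification rate. They argued that disorder limits this divergence, and saw numerically that the peak depends irregularly on the gain and on the sample. Later work treated the crossover length of the periodic chain [9,11] and the maximum of the averaged $\ln T$ [10,11]. That average has no peak once localization is stronger than amplification [11]. To our knowledge, the distribution of the peak of an individual sample has not been determined.

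In this paper we correct the height of the periodic peak, find the distribution of the disordered peak, and locate the cut-off anticipated in [8]. The mechanism in the disordered chain is the logarithmic recurrence of planar diffusion [12]. We compute the rate of deep excursions from the failure of a logarithm to be a true martingale, an idea known from the theory of strict local martingales [13].

## The Model

We place $\delta$-peaks of strength $w_n+i\eta$, with $\eta>0$, at the sites $n=1,\dots,L$. The energy is $E=k^2$, with $\sin k\neq0$. Write
$$\frac{w_n+i\eta}{2k}=\sigma\xi_n+ig,\qquad \lambda=\frac{\sigma^2}{2}.$$
The $\xi_n$ are independent copies of a bounded variable with mean 0, variance 1 and a bounded density. For $w_n$ uniform on $[-W/2,W/2]$, as in [8], $\lambda=W^2/96E$ is the weak-disorder inverse localization length. The values of the wavefunction at the sites obey
$$\psi_{n+1}+\psi_{n-1}=2\left[\cos k+(\sigma\xi_n+ig)\sin k\right]\psi_n. \tag{1}$$

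Define $A_n,B_n$ by $\psi_n=A_n+B_n$ and $\psi_{n+1}=e^{ik}A_n+e^{-ik}B_n$. An outgoing wave on the left corresponds to $A_0=0$, $B_0=1$. Then
$$T(L)=|B_L|^{-2},\qquad T_{\max}=\sup_{L\ge0}T(L).$$
The supremum is taken along one growing sample. By Eq. (1), the flux $|A_n|^2-|B_n|^2$ increases by $2g|\psi_n|^2$ at site $n$. Hence $|B_n|^2\le|A_n|^2+1$.

Let $K=k_s-i\gamma$ be the solution near $k$ of $\cos K=\cos k+ig\sin k$. It satisfies $k_s=k+O(g^2)$ and $\gamma=g+O(g^3)$. Define the Bloch amplitudes by $\psi_n=\alpha_n+\beta_n$ and $\psi_{n+1}=e^{iK}\alpha_n+e^{-iK}\beta_n$. With $\sigma'=\sigma\sin k/\sin K$, Eq. (1) becomes
$$\alpha_n=e^{iK}\alpha_{n-1}-i\sigma'\xi_n\psi_n,\qquad \beta_n=e^{-iK}\beta_{n-1}+i\sigma'\xi_n\psi_n, \tag{2}$$
where $\psi_n=e^{iK}\alpha_{n-1}+e^{-iK}\beta_{n-1}$. Comparing the two bases gives
$$B_n=(1+O(g))(\beta_n+r\alpha_n),\qquad r=\frac{e^{ik}-e^{iK}}{e^{ik}-e^{-iK}}=\frac{ig\,e^{ik}}{2\sin k}+O(g^2). \tag{3}$$
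The initial values are $\beta_0=1+O(g)$ and $\alpha_0=-re^{-2iK}\beta_0$. For small $g$ the flux inequality yields
$$|\beta_n|^2\le2|\alpha_n|^2+2. \tag{4}$$

## Results and Discussion

### The periodic chain

Let $\Gamma$ be a Haar-distributed lattice of covolume one in $\mathbb R^2$. Let $d$ be the distance from the origin to a uniformly random translate of $\Gamma$.

**Theorem 1.** *Let $\sigma=0$ and $g\to0$.*

*(a) If $k/\pi$ is irrational, then $g^2T_{\max}\to\infty$.*

*(b) If $k$ is uniformly distributed on a compact interval on which $\sin k\ne0$, then $g^3T_{\max}/\sin^2k$ converges in distribution to $1/(\pi d^2)$.*

Part (a) applies to the energy $E=1$ used in [8]. The numerical peak reported there for $\eta=10^{-4}$ is indeed about 70 times larger than $1/\gamma^2$.

*Proof.* Write $re^{-iK}=e^{-\gamma n_*+i\varphi}$. Then $n_*=g^{-1}\ln(2|\sin k|/g)+O(1)$ and $\varphi=\pi/2+O(g)$ modulo $\pi$. By (2) and (3), $B_n=(1+O(g))(e^{-iKn}-r^2e^{iK(n-2)})$, so
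$$\frac1{T(n)}=(1+O(g))\,\frac{g^2}{\sin^2k}\left[\sinh^2\gamma(n-n_*)+\sin^2(k_sn+\varphi)\right]. \tag{5}$$
For $|n-n_*|\le1/g$, the last term equals $\cos^2(kn+O(g\ln g^{-1}))$.

(a) Given $\epsilon>0$, any sufficiently long run of consecutive multiples of $k$ is $\epsilon$-dense modulo $\pi$. Taking such a run next to $n_*$ shows that the minimum of the bracket in (5) tends to zero.

(b) Put $a=\sqrt{g/\pi}$ and $x=k/\pi$. Let $d_g$ be the distance from the origin to the set
$$\left\{\left(a(n-n_*),\ (xn+\tfrac12-l)/a\right):\ n,l\in\mathbb Z\right\}.$$
As long as $d_g$ is bounded, the minimum of the bracket is $\pi g\,(d_g^2+o(1))$. It therefore suffices to show that $d_g$ converges in distribution to $d$.

Cut the range of $k$ into intervals of length $g/\sqrt{\ln(1/g)}$. On each of them, $n_*$ stays within $O(1)$ of a fixed integer $n_1$. The lattice $\Gamma_x=\{(ap,(xp-l)/a):p,l\in\mathbb Z\}$ changes there only by a shear of size $o(1)$. The phase $\omega=xn_1+\frac12$, however, winds around the circle a diverging number of times.

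Up to $o(1)$ on bounded regions, our set is thus $\Gamma_x+(0,\omega/a)$, with $\omega$ uniform modulo 1 and independent of the lattice. Add a uniform fraction of the lattice vector $(a,x/a)$. Its first coordinate is $o(1)$, and its second is absorbed in $\omega$. The translation is now uniform on $\mathbb R^2/\Gamma_x$.

Finally, for $x$ uniform on an interval, $\Gamma_x$ converges in distribution to $\Gamma$ as $a\to0$. This is the equidistribution of expanding horocycles [14], used for the sequence $nx$ modulo 1 in [15]. ∎

### The disordered chain

Define
$$\kappa=g+\lambda,\qquad s=\frac\lambda\kappa,\qquad \theta=\frac{2g}{\kappa}=2(1-s),\qquad N=\ln\frac1\kappa,\qquad N_1=\ln\frac{s}{g^2}.$$

**Theorem 2.** *Fix $k$ with $k/\pi$ irrational, and fix $b\in(0,1]$. Let $\kappa\to0$ with $\lambda\ge g^{3-b}$, and let $y\to\infty$ with $y\le N$. Then*
$$\mathbb P\left(T_{\max}\le \frac{e^y}{s}\right)-\exp\left(-\theta\int_y^N\frac{du}{\min(u,N_1)}\right)\longrightarrow0. \tag{6}$$

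If $g=O(\sigma)$, then $N_1\ge N-O(1)$ and the exponential is $(y/N)^\theta+o(1)$. Substituting in (6) gives four consequences for the uniform disorder of [8].

1. **Comparable lengths.** If $W^2/\eta\to c\in(0,\infty)$, then $\ln T_{\max}/\ln(1/\eta)$ converges in distribution to $X$, where
$$\mathbb P(X\le x)=x^{96k/(48k+c)},\qquad 0\le x\le1.$$
The peak thus diverges as a power even when $\lambda>g$, where the averaged $\ln T$ only decreases.

2. **Weaker disorder.** If $W=\eta^a$ with $\frac12<a<\frac32$, then $\ln T_{\max}/\ln(1/\eta)$ converges in distribution to $2a-1+X$, where
$$\mathbb P(X\le x)=\exp\left(-2\int_x^1\frac{du}{\min(u,3-2a)}\right).$$
As $a\uparrow\frac32$, this exponent concentrates at the periodic value 3.

3. **The cut-off.** Suppose $\eta/W^2\to0$ and $(\eta/W^2)\ln\ln(1/W)\to c\in[0,\infty]$. Then $\mathbb P(T_{\max}\le T_0)$ tends to $e^{-96kc}$ when first $W\to0$ and then $T_0\to\infty$. In the range of the theorem, the peak is therefore bounded in probability exactly when $\eta\ll W^2/\ln\ln(1/W)$.

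4. **The ceiling.** Taking $y=N$ shows that $T_{\max}\le1/\lambda$ with probability tending to one.

Before proving (6) we describe its origin. Beyond the crossover length, $|\alpha_n|^2$ grows like $e^{2\kappa n}$. The ratio $\beta_n/\alpha_n$ meanwhile moves like a confined planar random walk, with steps of size $\sigma$ and typical squared modulus $s$. A high peak requires $\ln|\beta_n/\alpha_n|^2$ to drop by a depth $u$ that increases linearly with $n$.

Such drops occur at the rate $4g/u$ per site, which decays only as the inverse of the depth. The step size limits their depth to about $N$. At depth $N_1$ the walk is on the scale of $|r|$, and it then finds the zero of (3) with high probability.

### Proof of Theorem 2

Fix $0<\delta\le b/100$. The constants $c,C$ may depend on $k,b,\delta$ and the law of $\xi_n$. The constants in $O(\delta)$ do not depend on $\delta$. Limits $o(1)$ are taken at fixed $\delta$. The hypothesis $\lambda\ge g^{3-b}$ gives
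$$N_1\ge bN-\ln2,\qquad \ln(1/s)\le3N.$$

Group the sites into *blocks* of length $m=\lfloor\kappa^{-\delta/12}\rfloor$, and put
$$P_j=|\alpha_{mj}|^2,\qquad Q_j=|\beta_{mj}|^2,\qquad t_j=\kappa mj,\qquad \varepsilon_0=\lambda m^6.$$
A *window* consists of $J=\lceil1/(\kappa m)\rceil$ consecutive blocks.

For $\varepsilon\ge0$ let $S=Q+\varepsilon P$, $F_\varepsilon=\ln S$, $U_\varepsilon=(1+\varepsilon)(P+Q)/S\ge1$, and
$$\begin{aligned}\mathcal L_\varepsilon&=2g\,\frac{\varepsilon P-Q}{S}+2\lambda(1+\varepsilon)\frac{Q^2+\varepsilon P^2}{S^2}\\&=2(\lambda-g)+4g\,\frac{\varepsilon P}{S}+2\lambda\varepsilon\,\frac{(Q-P)^2}{S^2}.\end{aligned} \tag{7}$$
The case $\varepsilon=\infty$ stands for $F=\ln P$, $U=(P+Q)/P$ and $\mathcal L=2\kappa$. The following lemma is a quantitative form of the usual weak-disorder averaging [4,5].

**Lemma 1.** *Suppose $\lambda U_\varepsilon\le Cm^{-6}$ at the start of a block. Given the past, the increment over the block satisfies*
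$$|\Delta F_\varepsilon|\le Cm^{-2},\qquad \mathbb E\,\Delta F_\varepsilon=m\mathcal L_\varepsilon+O(\kappa+\lambda U_\varepsilon),\qquad \mathbb E(\Delta F_\varepsilon)^2\le Cm(\kappa+\lambda U_\varepsilon).$$

*Proof.* By (2), the block maps $v=(\alpha,\beta)$ to $\mathrm{diag}(e^{iKm},e^{-iKm})(v+e)$. The vector $e$ is a sum of products of distinct $\xi$'s, so $\mathbb Ee=0$. Moreover $e=e_1+O(m^2\sigma(\sigma+g)|v|)$, where
$$e_1=i\sigma\sum_{n=1}^m\xi_n(\alpha e^{ikn}+\beta e^{-ikn})\,(-e^{-ikn},e^{ikn}).$$
Use the inner product for which $\|v\|^2=S$, and put $Z=m\sigma\sqrt{U_\varepsilon}=O(m^{-2})$. Then $\|e\|\le CZ\|v\|$ and
$$F_\varepsilon(v+e)-F_\varepsilon(v)=\frac{2\,\mathrm{Re}\langle v,e\rangle+\|e\|^2}{S}-\frac{2(\mathrm{Re}\langle v,e\rangle)^2}{S^2}+O(Z^3).$$
Replacing $e$ by $e_1$ in the quadratic terms costs $O(Z^2m(\sigma+g))$. Both errors are $O(\lambda U_\varepsilon)$.

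We have $\mathrm{Re}\langle v,e_1\rangle=-\sigma(1+\varepsilon)\sum_n\xi_n\,\mathrm{Im}(\alpha\bar\beta e^{2ikn})$. The partial sums of $e^{2ikn}$ and $e^{4ikn}$ are bounded, so
$$\mathbb E\|e_1\|^2=\sigma^2(1+\varepsilon)(P+Q)(m+O(1)),\qquad \mathbb E(\mathrm{Re}\langle v,e_1\rangle)^2=\tfrac12\sigma^2(1+\varepsilon)^2PQ\,(m+O(1)).$$
Since $(1+\varepsilon)^2PQ\le U_\varepsilon S^2$, these give $m$ times the $\lambda$-term in the first line of (7), with error $O(\lambda U_\varepsilon)$. The diagonal matrix adds $2gm(\varepsilon P-Q)/S+O(gmZ+m^2g^2)$, and this error is $O(g)$.

The same expansion gives the other two bounds. All constants are uniform in $\varepsilon$, so $\varepsilon=\infty$ follows as a limit. ∎

Inside a block, $|\alpha_n|$ changes by at most $Cm(\sigma|v|+g|\alpha|)$, and $|\beta_n|$ by at most $Cm(\sigma|v|+g|\beta|)$. Put $\varepsilon_1=\kappa^{-\delta/2}\max(\lambda,g^2)\ge\varepsilon_0$. By (3),
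$$Q_j\ge\varepsilon_1P_j\quad\Longrightarrow\quad |B_n|^2,\ |\beta_n|^2=(1+o(1))Q_j\quad\text{for } mj\le n\le m(j+1). \tag{8}$$

**Lemma 2 (growth).** *Let $\Phi_j=\ln(Q_j+4P_j/s)$. With probability at least $1-Cy^{-1/3}$,*
$$|\Phi_j-2t_j|\le C(y+t_j)^{2/3}+Ct_j/m\qquad\text{for all }j. \tag{9}$$

*Proof.* We have $\Phi_0=O(1)$. For $\varepsilon=4/s$ we have $\lambda U_\varepsilon\le5\kappa$ and $\mathcal L_\varepsilon\le C\kappa$. With $q=Q/S$, the first line of (7) gives
$$\mathcal L_\varepsilon\ge2\kappa(1-2q+4q^2)\ge\tfrac32\kappa.$$

Consider any martingale that starts at zero and has conditional variances at most $C\kappa m$. Apply Doob's inequality on dyadic ranges of $y+t$. It shows that the martingale stays below $(y+t_j)^{2/3}$ in modulus, except with probability $Cy^{-1/3}$.

By Lemma 1, outside such an exceptional event, $|\Phi_j|\le Cy^{2/3}$ up to a time $t^*=Cy^{2/3}$, and $\Phi_j\ge t_j$ afterwards. Whenever $\Phi_j\ge\ln4$, Eq. (4) gives
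$$s\,e^{\Phi_j}/12\le P_j\le s\,e^{\Phi_j}/4,\qquad \lambda U_\infty\le\lambda(3+2/P_j)\le C\kappa. \tag{10}$$
We can therefore apply Lemma 1 with $\varepsilon=\infty$, from $t^*$ until the first time that $\Phi_j<t_j$. The drift of $\ln P_j$ is $2+O(1/m)$ per unit of $t$. A second use of the martingale bound proves (9). ∎

**Lemma 3 (occupation).** *In every window, and for $\varepsilon_0\le\varepsilon\le s/4$,*
$$\sum_j\mathbb E\,\lambda U_{\varepsilon_0}\le\frac{CN^2}{m},\qquad \frac1J\sum_j\mathbb P(Q_j\le\varepsilon P_j)\le C\,\frac{\varepsilon}{s}\ln\frac{s}{\varepsilon}.$$
*Moreover, $\ell_j=(F_s-F_{\varepsilon_0})_j\ge0$ satisfies $J^{-1}\sum_j\mathbb E\ell_j\le C$.*

*Proof.* Let $V$ be the first sum, and let $\nu(\varepsilon)=\sum_j\mathbb P(Q_j\le\varepsilon P_j)$. The second line of (7) gives
$$\mathcal L_\varepsilon\ge-2g+\frac{\lambda}{4\varepsilon}\mathbf 1\{Q\le\varepsilon P\},\qquad \mathcal L_s\le C\kappa.$$
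Also $0\le F_s-F_\varepsilon\le\ln(s/\varepsilon)$ and $U_\varepsilon,U_s\le2U_{\varepsilon_0}\le4/\varepsilon_0$. Summing Lemma 1 for $F_\varepsilon-F_s$ over the window gives
$$m\lambda\,\nu(\varepsilon)/\varepsilon\le C\left(\ln(s/\varepsilon)+V\right). \tag{11}$$

Now split $Q/P$ dyadically, at the $O(N)$ values $\varepsilon=2^i\varepsilon_0\le s/4$. This gives
$$V\le C\kappa J+C\sum_\varepsilon\lambda\nu(\varepsilon)/\varepsilon\le CN(N+V)/m.$$
Since $N/m\to0$, we get $V\le CN^2/m$. The second bound then follows from (11).

For $u\ge3$, the event $\ell_j>u$ requires $\varepsilon_0<se^{-u}$ and $Q_j\le2se^{-u}P_j$. Its window-averaged probability is thus at most $Cue^{-u}$, which proves the last claim. ∎

The crossover time and the typical profile of $\ln Q$ are
$$t_0=\theta^{-1}\ln(1/s),\qquad h(t)=2t-2\theta\min(t,t_0).$$
Note that $2t_0=\ln(1/s)+2st_0$ with $0\le2st_0\le1$. Also $h(t)\ge2t+2\ln s$, with equality for $t\ge t_0$.

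**Lemma 4.** *If $s\le\frac12$ and $t_0\le t_j\le CN$, then $\mathbb EQ_j\le C\exp(h(t_j)+Cst_j)$.*

*Proof.* Let $p_n=\mathbb E|\alpha_n|^2$ and $q_n=\mathbb E|\beta_n|^2$. By (2),
$$p_{n+1}\le e^{2\gamma}p_n+C\lambda(p_n+q_n),\qquad q_{n+1}\le e^{-2\gamma}q_n+C\lambda(p_n+q_n).$$
Here $\lambda\le2sg$. For a large constant $C'$, the quantity $p_n+C'sq_n$ therefore grows by at most a factor $e^{2\gamma+C\lambda}$ per site. Since $p_0\le Cg^2\le Cs$, we get $p_n\le Cs\,e^{(2\gamma+C\lambda)n}$.

The second recursion now gives $q_n\le Ce^{C\lambda n}(e^{-2gn}+s^2e^{2gn})$. For $t=\kappa n\ge t_0$, both terms in the parentheses are at most $e^{h(t)}$. ∎

We can now compute the rate of deep excursions. Put
$$u(t)=y+2(t-t_0)_+,\qquad H=\min(N,N_1)-\delta N,\qquad D(t)=\min(u(t),H).$$
Let $\tau$ be the first $j$ at which $X_j=\ln Q_j-h(t_j)+D(t_j)\le0$. We call this a *crossing*.

**Proposition.** *Suppose $\ln(1/s)\le Cy$. Uniformly for $t_0\le t_*\le t_0+N$,*
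$$\mathbb P(t_\tau>t_*)=\exp\left(-\int_{t_0}^{t_*}\frac{2\theta\,dt}{D(t)}\right)+o(1). \tag{12}$$

*Proof.* We work on $t\le t_0+2N$. There $D(t)$ is comparable to $y+t$, and the right side of (9) is at most $C(y+t)^{2/3}=o(N)$. Let $\bar\tau$ be the earlier of $\tau$ and the first failure of (9). Write $D_j=D(t_j)$.

*Step 1: the drift.* For $j<\bar\tau$, use $sP_j\le s^2e^{\Phi_j}$ and $h\ge2t+2\ln s$ to get
$$Q_j/P_j\ge s\,e^{-H-o(N)}\ge\varepsilon_1. \tag{13}$$
Lemma 1 thus applies with $\varepsilon=0$, and $U_0\le2U_{\varepsilon_0}$. Since $\mathcal L_0=2(1-\theta)\kappa$,
$$\mathbb E(\Delta X_j\mid\text{past})=\Delta D-2\theta\,\Delta(t-t_0)_++O(\kappa+\lambda U_{\varepsilon_0}).$$
The increments of $X_j$ are $o(1)$, and $\ln Q_j\le\Phi_j$. Hence $-1\le X_j\le CD_j$ for $j\le\bar\tau$.

*Step 2: the typical position.* We claim that for $t_j\ge t_0$,
$$\mathbb E\left[\,|X_j-D_j|\,;\ j<\bar\tau\right]\le C(y+t_j)^{2/3}+\mathbb E\ell_j. \tag{14}$$
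Here $X_j-D_j=\ln Q_j-h(t_j)$. For the lower bound, (13) gives
$$\ln Q_j\ge F_s-\ell_j-\ln2\ge\Phi_j+2\ln s-\ell_j-\ln8,$$
and we apply (9).

The upper bound has two cases. If $s\ge(y+t_j)^{-1/3}$, use $\ln Q_j\le\Phi_j$ and (9), noting that $\ln(1/s)\le\ln(y+t_j)$. Otherwise, Lemma 4 and Markov's inequality give
$$\mathbb E(\ln Q_j-h(t_j))_+\le C+Cst_j\le C(y+t_j)^{2/3}.$$

*Step 3: optional stopping.* Take $t_*=t_{j_*}$. Let $\Lambda(t)=\int_{t_0}^{\max(t,t_0)}2\theta/D$, and put
$$f(t)=e^{\Lambda(t)-\Lambda(t_*)}/D(t).$$
This function is constant before $t_0$. On $[t_0,t_*]$ it satisfies $(fD)'=2\theta f$ and $|f'|\le C/D^2$. By Step 1, the conditional mean increment of $f(t_j)X_j$ before $\bar\tau$ is
$$(X_j-D_j)\,\Delta f+O(\kappa+\lambda U_{\varepsilon_0}).$$
By Lemma 3, the error terms have total expectation $O(N^3/m)=o(1)$. By (14) and Lemma 3, the first terms contribute at most
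$$C\int_0^\infty(y+t)^{-4/3}dt+o(1)=o(1).$$
The expectation of $fX$ at time $\min(\bar\tau,j_*)$ therefore equals its initial value $e^{-\Lambda(t_*)}$, up to $o(1)$.

If the process stops at a crossing, then $|fX|\le C/y$. If it stops because (9) fails, then $|fX|\le C$, and this has probability $o(1)$. If it survives, then $fX=1+(X_{j_*}-D_{j_*})/D_{j_*}$.

By (14), Eq. (12) follows whenever $\mathbb E\ell_{j_*}\le C$. Every window contains such an index. The left side of (12) is monotone in $t_*$, and $\Lambda$ varies by $O(1/y)$ over a window. Hence (12) holds for all $t_*$. ∎

It remains to examine the ratio $z_n=\beta_n/\alpha_n$ near $-r$, where $B_n$ vanishes. Put
$$R=\max(1,g/\sigma),\qquad \rho=\sigma R\kappa^{-\delta},\qquad M=\lceil R^2\kappa^{-b/10}\rceil.$$
The hypothesis on $\lambda$ gives $\sigma R^3\le2\kappa^{b/2}$ and $\kappa M\le2\kappa^{9b/10}$.

**Lemma 5.** *(a) If $|z_n|\le\rho$ at a stopping time, then $|z+r|\le2\sigma$ at one of the next $M$ sites, with conditional probability at least $1-O(\delta)-o(1)$.*

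*(b) For $0<x\le1$, the sum of $\mathbb P(|z_n+r|\le x\sigma)$ over the sites of any window is at most $Cx\kappa^{-2\delta}$.*

*Proof.* *Linearization.* With $\tilde z=e^{-2iK}z_{n-1}$, Eq. (2) gives
$$z_n=\tilde z+\frac{i\sigma'\xi_n(1+\tilde z)^2}{1-i\sigma'\xi_n(1+\tilde z)}.$$
Restart the index at a point $|z_0|\le\rho$. Let $z^0_n=e^{-2iK}z^0_{n-1}+i\sigma'\xi_n$, with $z_0^0=z_0$. By Hoeffding's inequality, $\max_{n\le M}|z_n^0|\le2\sigma\sqrt M\kappa^{-\delta}$, except with a probability smaller than every power of $\kappa$.

The two recursions differ by $O(\sigma|\tilde z|+\sigma^2)$ per step, and $|e^{-2iK}|<1$. Outside the exceptional event, induction gives
$$|z_n-z^0_n|\le CM^{3/2}\sigma^2\kappa^{-\delta}=o(\sigma),\qquad n\le M.$$

*Local limit.* We have $z_n^0=e^{-2iKn}z_0+\sigma\sum_{l<n}c_l\xi_{n-l}$, where $c_l=ie^{-2ikl}+o(1)$ uniformly for $l\le M$. The sum has covariance $(n/2)(1+o(1))I+O(1)$.

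Consecutive $c_l$ are uniformly linearly independent over $\mathbb R$. Each consecutive pair therefore contributes to the characteristic function a factor bounded by $e^{-c\min(|w|^2,1)}$. By Plancherel's theorem, this factor is also bounded in $L^2(\mathbb R^2)$, so the product of two such factors is integrable.

Fourier inversion now shows that the density of the sum is at most $C/n$ for $n\ge4$. It also shows that, as $n\to\infty$ and $\kappa\to0$, the density at $\zeta$ is $(\pi n)^{-1}(e^{-|\zeta|^2/n}+o(1))$, uniformly in $\zeta$. Hence
$$\mathbb P(|z_n^0+r|\le\sigma)=\frac{e^{-|x_n|^2/n}+o(1)}{n},\qquad x_n=\frac{r+e^{-2iKn}z_0}{\sigma}. \tag{15}$$

*Part (a).* We count the visits of $z^0$ to the disc $|z+r|\le\sigma$ up to time $M$. If $|z_0|\le\rho$, the terms of (15) with $n\ge R^2\kappa^{-3\delta}$ give a mean count of at least $(b/10-3\delta-o(1))N$.

If instead $z_0$ lies in the disc, the mean count is at most $(b/10+O(\delta)+o(1))N$. To see this, split the terms into three groups.

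- The terms with $n>R^2\kappa^\delta$ give at most $(b/10+\delta+o(1))N$.
- For $n\le R^2\kappa^\delta$ with $|\sin kn|\ge\delta$, we have $|x_n|\ge cR$, so $|x_n|^2/n\to\infty$. These terms give $o(N)$.
- The integers with $|\sin kn|<\delta$ have density $O(\delta)$, by Weyl's equidistribution theorem. They give $O(\delta)N+o(N)$.

By the strong Markov property, the probability of a visit is at least the ratio of the two mean counts. The linearization transfers this bound to $z$.

*Part (b).* Given the past, $\psi_n$ is fixed and $\beta_n+r\alpha_n$ is affine in $\xi_n$, with slope of modulus $(1+o(1))\sigma|\psi_n|$. Suppose $|z_n+r|\le\sigma$ for some admissible value of $\xi_n$. Then $|\alpha_n|=(1+o(1))|\psi_n|$ and $|z_n+r|\le C_0\sigma$ for all admissible values, with a constant $C_0$. Since $\xi_n$ has a bounded density,
$$\mathbb P(|z_n+r|\le x\sigma)\le Cx\,\mathbb P(|z_n+r|\le C_0\sigma).$$

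To count visits to this larger disc, cut the window into segments of $M'=2m\lceil R^2\rceil\le M$ sites. After a visit, the bound $C/n$ shows that the next $M'$ sites contain at most $CN$ visits on average.

By Kolmogorov's inequality, with probability at least $\frac12$ all those sites have $|z|\le\rho$. They include at least $R^2$ block boundaries. So the probability of a visit in a segment is at most $2R^{-2}$ times the mean number of $j$ with $Q_j\le\rho^2P_j$ in that segment and the next.

Sum over the segments and apply Lemma 3 with $\varepsilon=\rho^2$. The mean number of visits in the window is at most
$$CNR^{-2}\cdot J(\rho^2/s)N\le CN^2\kappa^{-2\delta}/m\le\kappa^{-2\delta}.\qquad∎$$

**Completion of the proof.** Denote the exponential in (6) by $\Pi(y)$.

We may assume $\ln(1/s)\le3y/\delta$. Indeed, in the opposite case $y<\delta N$ and $\theta\ge1$. Both terms of (6) are then at most their values at $y=\delta N$. That value of $y$ satisfies the assumption, and $\Pi(\delta N)\le\delta$.

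In the variable $u$, the exponent in (12) is $\theta\int du/\min(u,H)$. If we shift $y$ by $\pm2$ and stop at $u=(1+O(\delta))N$, then (12) equals $\Pi(y)+O(\delta)+o(1)$. The definitions of $h$ and $t_0$ also give
$$h(t)-u(t)\ge\ln s-y-1\quad(t\ge0),\qquad h(t)-u(t)\le\ln s-y+1\quad(t\ge t_0). \tag{16}$$
Below we work on the event (9), whose probability is $1-o(1)$.

*Lower bound.* Apply the Proposition with $y-2$ in place of $y$, up to the time at which $u=(1+8\delta)N$. If there is no crossing, then (13), (8) and (16) show that $T(n)\le e^y/s$ up to that time.

At later times, (9), (10) and the estimate inside a block give $|\alpha_n|^2\ge cs\,e^{2t-\delta u}$. We also have $2t_0\ge\ln(1/s)$ and $s=\lambda e^N$. By (3), the event $T(n)>e^y/s$ therefore requires
$$|z_n+r|\le C\sigma\,e^{(N-(1-\delta)u)/2}.$$
Sum Lemma 5(b) over all later windows. The probability that this ever happens is at most
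$$C\kappa^{-2\delta}e^{(1-(1-\delta)(1+8\delta))N/2}\le C\kappa^\delta.$$
Hence $\mathbb P(T_{\max}\le e^y/s)\ge\Pi(y)-O(\delta)-o(1)$.

*Upper bound.* If $y+2>(1-\delta)N$, then $\Pi(y)\ge1-O(\delta)-o(1)$ and there is nothing to prove. Otherwise apply the Proposition with $y+2$ in place of $y$, up to the time at which $u=(1-\delta)N$. By (12), a crossing before $t_0$ has probability $o(1)$. Consider a crossing at a later time $t=t_\tau$.

If $D(t)<H$, then (8) for the preceding block, together with (16), gives $T(m\tau)>e^y/s$.

If $D(t)=H$, then $Q_\tau\le s^2e^{2t-H}$. By (9), this forces $P_\tau\ge s\,e^{2t-o(N)}$. Therefore
$$|z_{m\tau}|^2\le s\,e^{-H+o(N)}\le\rho^2.$$
By Lemma 5(a), with probability $1-O(\delta)-o(1)$, one of the next $M$ sites has $|z_n+r|\le2\sigma$. Since $\kappa M=o(1)$, at that site $|\alpha_n|^2\le s\,e^{2t+o(N)}$. Using $u\le(1-\delta)N$ and (16),
$$\ln|B_n|^2\le\ln(\lambda s)+2t+o(N)=h(t)-N+o(N)<\ln s-y.$$
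So again $T(n)>e^y/s$.

Hence $\mathbb P(T_{\max}\le e^y/s)\le\Pi(y)+O(\delta)+o(1)$. Letting $\delta\to0$ proves (6). ∎

## Conclusion

The peak transmission of the amplifying Kronig–Penney chain is larger, and more resistant to disorder, than was expected. In the periodic chain, phase matching raises it from $\eta^{-2}$ to $\eta^{-3}$ at a typical energy. In the disordered chain it follows the law (6), and its exponent does not self-average. The cut-off anticipated in [8] exists, but it sets in only when the ratio of the amplification length to the localization length exceeds order $\ln\ln(1/W)$.

These are limit theorems on a logarithmic scale, so they may be approached slowly. They concern the stationary scattering problem, as in [8]. Above the lasing threshold, its solution is not the long-time limit of the time-dependent problem [16]. We have not treated the range $0<W\le\eta^{3/2-o(1)}$, where the exponents suggest that the periodic value 3 persists, nor disorder of fixed strength. The extension to several channels also remains open.
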